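\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\DT}{{\sf DT}}
\newcommand{\GW}{{\sf GW}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Super-rigid Donaldson-Thomas Invariants\\ via Trivial Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the formula of Behrend and Bryan for the
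contribution of disjoint super-rigid rational curves, with arbitrary
multiplicities, to the Donaldson-Thomas invariants of a Calabi-Yau
threefold. Up to a smooth factor, the local Hilbert scheme is open in the
critical locus of a quartic in four matrices, and at a torus-fixed point
this quartic has trivial monodromy. This determines all signs, with no
equivariant obstruction theory and no computation of tangent spaces.
The degree zero formula is proved at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a smooth projective Calabi-Yau threefold $Y$ over $\cc$. Write
$I_n(Y,\beta)$ for the Hilbert scheme of subschemes $Z\subset Y$ of
dimension at most one, with class $\beta$ and $\chi(\O_Z)=n$. Viewed as a
moduli space of ideal sheaves, it carries the symmetric obstruction theory
of \cite{Tho}.

A smooth rational curve in a threefold is \emph{super-rigid} if its normal
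bundle is $\O(-1)\oplus\O(-1)$. Take pairwise disjoint super-rigid curves
$C_1,\dots,C_s\subset Y$ and integers $d_i\geq0$, and put
\[
C=d_1C_1+\dots+d_sC_s\,.
\]
The subschemes with associated 1-cycle $C$ form an open and closed
subscheme $J_n(Y,C)$ of $I_n(Y,[C])$ (Remark~\ref{rmk:open}). We set
\[
N_n(Y,C)=\deg[J_n(Y,C)]^\vir,\qquad \DT(Y,C)=\sum_n N_n(Y,C)\,q^n .
\]
With the notation
\[
M(q)=\prod_{m\geq1}(1-q^m)^{-m},\qquad
\sum_{d\geq0}P_d(q)\,v^d=\prod_{m\geq1}(1+q^mv)^m,
\]
the main theorem of Behrend and Bryan \cite{BB} reads
\begin{equation}\label{eq:main}
\DT(Y,C)=M(-q)^{\chi(Y)}\prod_{i=1}^s(-1)^{d_i}P_{d_i}(-q)\,.
\end{equation}
Our purpose is to give a simpler proof of this formula
(Theorem~\ref{thm:main}). In Section~\ref{sec:gw} we recall how it implies
the GW/DT correspondence for these curves.

We keep the outline of \cite{BB}: write $N_n(Y,C)$ as an Euler
characteristic weighted by the Behrend function $\nu$, pass to the total
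space $N$ of $\O(-1)\oplus\O(-1)$, and sum over torus-fixed subschemes. The
deepest step is the evaluation
\begin{equation}\label{eq:sign}
\nu(Z)=(-1)^{n-d}
\end{equation}
at a fixed subscheme $Z\subset N$ of degree $d$ with $\chi(\O_Z)=n$. In
\cite{BB} this rests on four results:
\begin{itemize}
\item the construction of a symmetric obstruction theory which is
equivariant for the Calabi-Yau subtorus;
\item the absence of invariant tangent vectors for that subtorus;
\item the main theorem of Behrend and Fantechi \cite[Theorem~3.4]{BF},
which then gives $\nu(Z)=(-1)^{\dim T_Z}$;
\item the parity of $\dim T_Z$, taken from the vertex and edge calculation
of \cite[Theorem~2]{MNOP}.
\end{itemize}
We use none of the four. Linear algebra on $\pp^1$ presents the Hilbert
scheme of $N$ by the critical equations of a quartic $f$. In place of a
torus preserving $f$, we take a circle which multiplies $f$ by a character
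of weight one. It trivializes the Milnor fibration, and a classical theorem
of A'Campo gives \eqref{eq:sign} at once.

The other specialized inputs of \cite{BB} are not needed either. Pieri's
rule takes the place of the topological vertex formula of \cite{ORV} and the
hook formula. The vanishing of an $H^1$ on $\pp^1$, with Artin
approximation, takes the place of Laufer's theorem \cite{Lau} and Douady
spaces. The degree zero formula of \cite{BF} is not assumed; it is the case
$C=0$ of our argument.

Several of the ideas come from earlier work. Jiang
\cite[\S\S2 and~5]{Jia} combined a weight one action with A'Campo's theorem
to find $\nu$ at monomial ideals of $\Hilb^n\cc^3$, and
Lemma~\ref{lem:weight} is his argument. Weight one actions also appear in
\cite[\S5]{JT}, following an idea of Maulik. The quartic is the potential of
Klebanov and Witten \cite{KW}, brought into Donaldson-Thomas theory by
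Szendr\H{o}i \cite{Sze}. Nagao and Nakajima \cite{NN} identified the Hilbert
scheme of $N$ with a moduli space for the corresponding quiver, using
perverse coherent sheaves and stability conditions. Lemma~\ref{lem:chart} is
a weak form of their result which can be checked by hand. The slicing of
arrays in Lemma~\ref{lem:leg} is the method of \cite{OR,ORV}. Our
contribution is to apply the monodromy argument to curves through this
matrix description, and so to obtain a proof of \eqref{eq:main} from general
principles alone.

There are other later approaches. Bryan, Cadman and Young \cite[\S6]{BCY}
compute the parity of $\dim T_Z$ in K-theory, which replaces the last of the
four results above. Wall-crossing \cite{Bri,JS,Tod} gives far more general
product formulas, but requires the theory of motivic Hall algebras.

\subsection{The Behrend function and the Milnor fibre}

For a scheme $X$ of finite type over $\cc$, let $\nu_X$ be its Behrend
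function. For a constructible subset $S\subset X$, put
$\chi(S,\nu_X)=\sum_k k\,\chi\big(S\cap\nu_X^{-1}(k)\big)$. We freely use the
standard rules for such integrals. They are additive and multiplicative, they
may be computed fibrewise along a morphism, and in the presence of a torus
action only the fixed points contribute.

If $f$ is a polynomial on a vector space $R$ and $f(p)=0$, the \emph{Milnor
fibre} at $p$ is $F_p=\{r:|r-p|\leq\epsilon,\ f(r)=\delta\}$, where
$0<\delta\ll\epsilon\ll1$. We quote the following results.

\begin{itemize}
\item[(i)] $\deg[X]^\vir=\chi(X,\nu_X)$ for a projective scheme $X$ with a
symmetric obstruction theory \cite[Theorem~4.18]{Beh}.

\item[(ii)] $\nu_{X\times X'}(p,p')=\nu_X(p)\nu_{X'}(p')$. If $g:X\to X'$ is
smooth of relative dimension $k$, then $\nu_X=(-1)^kg^*\nu_{X'}$
\cite[Proposition~1.5]{Beh}.

\item[(iii)] If $X=\Crit f\subset R$ is the scheme $df=0$, and $p\in X$ has
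$f(p)=0$, then $\nu_X(p)=(-1)^{\dim R}\big(1-\chi(F_p)\big)$
(\cite[\S1.2]{Beh}, after \cite{PP}).

\item[(iv)] If $f\neq0$, $f(p)=0$ and $df(p)=0$, the monodromy on $H^*(F_p)$
has Lefschetz number zero. The critical point need not be isolated
(A'Campo \cite{AC}).

\item[(v)] Two pointed $\cc$-schemes of finite type with isomorphic complete
local rings have a common \'etale neighbourhood (Artin
\cite[Corollary~2.6]{Art}). So, by (ii), $\nu_X(p)$ depends only on the
$\cc$-algebra $\widehat\O_{X,p}$.
\end{itemize}
We also use three textbook identities for Schur functions, stated in
Section~\ref{sec:count}.

\section{The Computation}

\subsection{The scheme $J_n(Y,C)$}

We first recall why the invariants $N_n(Y,C)$ are defined.

\begin{rmk}\label{rmk:open}
The Hilbert-Chow map is continuous \cite[I.6.3]{Kol}, so $J_n(Y,C)$ is open
and closed provided that $C$ is an isolated point of the Chow variety. If it
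were not, some one-parameter family of irreducible curves, not contained in
$\bigcup C_i$, would have a limit supported on $\bigcup C_i$. Blow up
$\bigcup C_i$. The exceptional divisor $D$ is a disjoint union of copies of
$\pp^1\times\pp^1$ with normal bundle $\O(-1,-1)$. The strict transforms of
our curves meet $D$ non-negatively. Their limit is a non-zero effective cycle
inside $D$, and so meets $D$ negatively. This is a contradiction.
\end{rmk}

\subsection{Subschemes supported on a curve or at a point}

For a proper subscheme $Z$ of a smooth quasi-projective threefold $X$, let
$\nu(Z)$ be the value at $Z$ of the Behrend function of the Hilbert scheme of
$X$.

\begin{lem}\label{lem:local}
The number $\nu(Z)$ depends only on the embedding of $Z$ in the formal
completion of $X$ along $Z$. Moreover, $\nu(Z\sqcup Z')=\nu(Z)\,\nu(Z')$.
\end{lem}
\begin{proof}
The complete local ring of the Hilbert scheme at $Z$ pro-represents the
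embedded deformations of $Z$ over Artin local rings. Each such deformation
lies in an infinitesimal neighbourhood of $Z$. A deformation of
$Z\sqcup Z'$ is a pair of deformations, one of $Z$ and one of $Z'$. Now apply
(v) and (ii).
\end{proof}

Let $\pi:N\to\pp^1$ be the total space of $\O(-1)\oplus\O(-1)$, with zero
section $C_0$.

\begin{lem}\label{lem:formal}
The formal completion of $Y$ along a super-rigid curve $\Gamma$ is isomorphic
to that of $N$ along $C_0$.
\end{lem}
\begin{proof}
Let $\mathcal J$ be the ideal of $\Gamma$. Let $Y_k$ be the subscheme defined
by $\mathcal J^{k+1}$, and define $N_k$ likewise. Start from an isomorphism
$Y_0\to C_0\subset N$. As $N$ is smooth, the local extensions of a morphism
$Y_{k-1}\to N$ to $Y_k$ form a torsor under
\[
T_N|_{C_0}\otimes\mathcal J^k/\mathcal J^{k+1}\cong
\big(\O(2)\oplus\O(-1)^{2}\big)\otimes\O(k)^{k+1}.
\]
This bundle has no $H^1$, so we can extend successively to all $Y_k$. The
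conormal bundle of $C_0$ is a direct summand of $\Omega_N|_{C_0}$. Hence at
the step $k=1$ we can use the torsor action to make the induced map of
conormal bundles an isomorphism. Then each $Y_k\to N_k$ induces an
isomorphism of associated graded algebras, and so is an isomorphism.
\end{proof}

\begin{defn}
Let $\Gamma\subset X$ be a super-rigid curve and $o\in X$ a point. Let
$K_n(d\Gamma)\subset I_n(X,d[\Gamma])$ and $K_n(o)\subset\Hilb^nX$ be the
loci of subschemes supported on $\Gamma$ and at $o$, respectively. Put
\[
A_d(q)=\sum_n\chi\big(K_n(d\Gamma),\nu\big)\,q^n,\qquad
B(q)=\sum_n\chi\big(K_n(o),\nu\big)\,q^n.
\]
\end{defn}

These loci are closed, because the universal subscheme is flat, hence open,
over the Hilbert scheme. Being of finite type, each of them is the underlying
space of a Hilbert scheme of one infinitesimal neighbourhood of $\Gamma$ or
$o$. By Lemmas~\ref{lem:local} and~\ref{lem:formal}, the series $A_d$ of any
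$C_i\subset Y$ and the series $B$ of any point of $Y$ therefore equal those
of $C_0\subset N$ and of the point $0\in C_0$. We compute them there.

\subsection{The Hilbert scheme of $N=\O(-1)\oplus\O(-1)$}

Let $z_1,z_2$ be homogeneous coordinates on $\pp^1$, and let
$x,y\in H^0(N,\pi^*\O(-1))$ be the fibre coordinates. Thus
\begin{equation}\label{eq:algebra}
\pi_*\O_N=\bigoplus_{i,j\geq0}\O(i+j)\,x^iy^j.
\end{equation}
A subscheme $Z\in I_n(N,d[C_0])$ is proper and affine, hence finite, over
$\pp^1$. The coherent sheaf $E=\pi_*\O_Z$ has rank $d$. It is a quotient of
\eqref{eq:algebra}, so it is globally generated and
$H^1(E)=H^1(E(-1))=0$. The spaces
\[
V=H^0(E),\qquad W=H^0(E(-1))
\]
therefore form vector bundles of ranks $n$ and $n-d$ on $I_n(N,d[C_0])$. Let
$H$ be the scheme of subschemes $Z$ together with bases of $V$ and $W$. It is
smooth over $I_n(N,d[C_0])$, of relative dimension $n^2+(n-d)^2$.

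Use the bases to identify $V=\cc^n$ and $W=\cc^{n-d}$. Multiplication by
$z_1,z_2,x,y$, together with the section $1$, gives a point
\[
(a_1,a_2,b,c,e)\in R=\Hom(W,V)^2\oplus\Hom(V,W)^2\oplus V.
\]
On $R$ we consider the function
\[
f=\tr(a_1ba_2c-a_1ca_2b).
\]

\begin{lem}\label{lem:chart}
The morphism $H\to R$ identifies $H$ with an open subscheme of $\Crit f$.
\end{lem}
\begin{proof}
The equations $df=0$ are
\begin{gather}
a_1ba_2=a_2ba_1,\qquad a_1ca_2=a_2ca_1,\label{eq:maps}\\
ba_1c=ca_1b,\qquad ba_2c=ca_2b.\label{eq:commute}
\end{gather}
We compare points with values in an affine scheme $S$ of finite type, so that
$V$ and $W$ are now free $\O(S)$-modules. By \eqref{eq:algebra}, a flat
family of proper subschemes of $N$ amounts to three data, up to isomorphism:
an $S$-flat coherent sheaf $E$ on $\pp^1_S$, two commuting maps
$x,y:E\to E(-1)$, and a section which generates $E$ over $\pi_*\O_N$. We
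translate each into matrices.

\emph{The sheaf.} Since $H^1(E(-1))=0$, the resolution
$\O(-1,-1)\to\O$ of the diagonal in $\pp^1\times\pp^1$ gives Beilinson's
exact sequence \cite{Bei}
\begin{equation}\label{eq:beilinson}
0\longrightarrow W\otimes\O(-1)\stackrel{\alpha}{\longrightarrow}
V\otimes\O\longrightarrow E\longrightarrow0,\qquad\alpha=z_2a_1-z_1a_2.
\end{equation}
By flatness, $\alpha$ remains an injective map of sheaves on each fibre of
$\pp^1_S\to S$. Conversely, let $(a_1,a_2)$ be any pair satisfying this open
condition, and define $E$ by \eqref{eq:beilinson}. Then $E$ is flat and
globally generated, with $H^0(E)=V$ and
$H^0(E(1))=(z_1V\oplus z_2V)/\alpha(W)$. The Euler sequence
$0\to E(-1)\to E^2\to E(1)\to0$ now gives
\[
H^0(E(-1))=\{(a_1w,a_2w):w\in W\}\cong W,
\]
with $z_i$ acting as $a_i$. So the two constructions are mutually inverse.

\emph{The maps.} By \eqref{eq:beilinson}, a map $x:E\to E(-1)$ is the same as
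a map $V\otimes\O\to E(-1)$ whose composite with $\alpha$ vanishes. That is,
it is a matrix $b:V\to W$ with $a_2ba_1=a_1ba_2$. The same holds for $y$ and
$c$, which accounts for \eqref{eq:maps}. The sheaf $E(1)$ is generated by the
sections $z_i\xi$ with $\xi\in V$, and $xy-yx:E(1)\to E(-1)$ sends $z_i\xi$
to $(ba_ic-ca_ib)\xi$. So $x$ and $y$ commute exactly when
\eqref{eq:commute} holds.

\emph{The section.} This is a vector $e\in V$. The cokernel of the resulting
map $\pi_*\O_N\to E$ is coherent on $\pp^1_S$, so its vanishing is an open
condition on $S$.
\end{proof}

\begin{lem}[cf.\ \cite{Jia}]\label{lem:weight}
Let $\cc^*$ act linearly on a vector space $R$, and let $f$ be a polynomial
with $f(t\cdot r)=tf(r)$. At every fixed critical point $p$ we have
$\nu_{\Crit f}(p)=(-1)^{\dim R}$.
\end{lem}
\begin{proof}
As $p$ is fixed, $f(p)=0$. By (iii) we must show that $\chi(F_p)=0$. If
$f=0$, then $F_p$ is empty. Otherwise, choose an $S^1$-invariant Hermitian
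metric on $R$. The balls around $p$ are invariant, so
$(t,r)\mapsto t\cdot r$ is an isomorphism
\[
S^1\times F_p\longrightarrow\{r:|r-p|\leq\epsilon,\ |f(r)|=\delta\}
\]
of fibrations over the circle. Thus the monodromy is the identity. Its
Lefschetz number is then $\chi(F_p)$, and this vanishes by (iv).
\end{proof}

\begin{prop}\label{prop:sign}
If $Z\in I_n(N,d[C_0])$ is invariant under rescaling $x$, then
\[
\nu(Z)=(-1)^{n-d}.
\]
\end{prop}
\begin{proof}
Let $p\in H$ lie over $Z$. The spaces $V$ and $W$ are graded by the degree in
$x$. At $p$, the map $b$ has degree one, while $a_1,a_2,c,e$ have degree
zero. Let $g_t\in GL(V)\times GL(W)$ be multiplication by $t^{-k}$ in degree
$k$. Let $t\in\cc^*$ act on $R$ by the change of basis $g_t$, followed by
$b\mapsto tb$. This action fixes $p$. It multiplies $f$ by $t$, because $f$
is invariant under change of basis and linear in $b$. By
Lemmas~\ref{lem:chart} and~\ref{lem:weight}, and (ii),
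\[
\nu(Z)=(-1)^{n^2+(n-d)^2}(-1)^{\dim R}.
\]
Since $\dim R=4n(n-d)+n$, this is $(-1)^{n-d}$.
\end{proof}

\subsection{Counting the fixed points}\label{sec:count}

We identify a partition $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ with its
diagram $\{(i,j):0\leq j<\lambda_i\}$, and write $\lambda'$ for its
transpose. The notation $\mu\succ\kappa$ means
$\mu_0\geq\kappa_0\geq\mu_1\geq\kappa_1\geq\cdots$. Let $s_\lambda$ be the
Schur function evaluated at $(1,q,q^2,\dots)$. The tableau formula, Pieri's
rule and the dual Cauchy identity \cite[I, (5.12), (5.16), (4.3$'$)]{Mac}
become
\begin{align}
\sum_{\mu\succ\kappa^1\succ\kappa^2\succ\cdots}
q^{|\kappa^1|+|\kappa^2|+\cdots}&=s_\mu\,,\label{eq:tableau}\\
\sum_{\mu:\,\mu\succ\kappa}w^{|\mu|-|\kappa|}s_\mu
&=s_\kappa\prod_{l\geq0}(1-wq^l)^{-1},\label{eq:pieri}\\
\sum_\lambda w^{|\lambda|}s_\lambda s_{\lambda'}
&=\prod_{k,l\geq0}(1+wq^{k+l}).\label{eq:cauchy}
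\end{align}
In \eqref{eq:tableau}, $\mu$ is fixed and the chains are eventually empty.

Let $\Pi_\lambda$ be the set of arrays $m=(m_{ij})_{i,j\geq0}$ with entries
in $\zz_{\geq0}\cup\{\infty\}$ which decrease weakly in $i$ and $j$, have
finitely many non-zero entries, and are infinite exactly on $\lambda$. Let
$|m|$ be the sum of the finite entries, and put
\[
G_\lambda=\sum_{m\in\Pi_\lambda}q^{|m|+\sum_ii\lambda_i}.
\]

\begin{lem}\label{lem:leg}
We have $G_\lambda=M(q)\,s_\lambda$.
\end{lem}
\begin{proof}
Put $h_{ik}=\#\{j:m_{ij}>k\}$ for $i,k\geq0$. This identifies $\Pi_\lambda$
with the set of weakly decreasing integer arrays $h$ such that
$h_{ik}=\lambda_i$ for all but finitely many $(i,k)$. We have
$|m|=\sum_{i,k}(h_{ik}-\lambda_i)$. Let $\mu^t$ be the partition formed by
the entries of $h$ on the diagonal $k-i=t$. The conditions on $h$ say
precisely that
\[
\cdots\prec\mu^{-2}\prec\mu^{-1}\prec\mu^0\succ\mu^1\succ\mu^2\succ\cdots,
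\]
with $\mu^t=\emptyset$ for $t\ll0$ and $\mu^t=\lambda$ for $t\gg0$. Row $i$
of $h$ has $i$ entries with $t<0$, so
\begin{align*}
|m|+\sum_ii\lambda_i
&=\sum_{t<0}|\mu^t|+\sum_{t\geq0}\big(|\mu^t|-|\lambda|\big)\\
&=\sum_{t<0}|\mu^t|+\sum_{t\geq1}t\,\big(|\mu^{t-1}|-|\mu^t|\big).
\end{align*}
Consider the sequences with $\mu^t=\lambda$ for all $t\geq L$. By
\eqref{eq:tableau}, the sum over the $\mu^t$ with $t<0$ gives $s_{\mu^0}$.
Now sum over $\mu^0,\mu^1,\dots,\mu^{L-1}$ in turn, using \eqref{eq:pieri}
with $w=q,q^2,\dots,q^L$. The result is
\[
s_\lambda\prod_{t=1}^L\prod_{l\geq0}(1-q^{t+l})^{-1},
\]
which tends to $s_\lambda M(q)$ as $L\to\infty$.
\end{proof}

\begin{prop}\label{prop:series}
We have $B(q)=M(-q)$ and $A_d(q)=(-1)^dM(-q)^2P_d(-q)$.
\end{prop}
\begin{proof}
The torus $(\cc^*)^3$ rescaling $x,y,z_1$ acts on $K_n(dC_0)$ and $K_n(0)$,
and preserves $\nu$. So only its fixed points contribute, each with the sign
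given by Proposition~\ref{prop:sign}.

By \eqref{eq:algebra}, the fixed proper subschemes $Z\subset N$ are given by
\[
\pi_*\O_Z=\bigoplus_{i,j}\O_{D_{ij}}(i+j)\,x^iy^j,
\]
where the $D_{ij}\subset\pp^1$ are invariant closed subschemes which decrease
weakly in $i$ and $j$ and are almost all empty. Every such $Z$ is supported
on $C_0$. The pairs $(i,j)$ with $D_{ij}=\pp^1$ form a partition $\lambda$.
The other $D_{ij}$ are divisors $m^0_{ij}[0]+m^\infty_{ij}[\infty]$. Hence
$Z$ corresponds to a partition $\lambda$ and two arrays
$m^0,m^\infty\in\Pi_\lambda$, and
\[
d=|\lambda|,\qquad n=|m^0|+|m^\infty|+\sum_{(i,j)\in\lambda}(i+j+1).
\]
Transpose $m^\infty$, and apply Lemma~\ref{lem:leg} and \eqref{eq:cauchy}:
\[
\sum_Zq^nv^d=\sum_\lambda(qv)^{|\lambda|}G_\lambda G_{\lambda'}
=M(q)^2\prod_{k,l\geq0}(1+q^{k+l+1}v)=M(q)^2\sum_dP_d(q)\,v^d.
\]
The fixed subschemes supported at $0$ are counted by $G_\emptyset=M(q)$.
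Inserting the sign $(-1)^{n-d}$ gives both formulas.
\end{proof}

\subsection{The compact threefold $Y$}

Let $U=Y\setminus\bigcup C_i$, so that $\chi(U)=\chi(Y)-2s$.

\begin{lem}\label{lem:points}
We have $\sum_n\chi(\Hilb^nU,\nu)\,q^n=B(q)^{\chi(U)}$.
\end{lem}
\begin{proof}
This is the usual configuration space argument, cf.\ \cite[\S4]{BF}. Write
$B=1+\sum_{n>0}\gamma_nq^n$, and integrate along
$\Hilb^nU\to\Sym^nU$. By Lemma~\ref{lem:local}, the fibre over a cycle
$n_1o_1+\dots+n_ko_k$, with distinct points $o_j$ and all $n_j>0$,
contributes $\gamma_{n_1}\cdots\gamma_{n_k}$. Each such cycle has $k!$
orderings. The space of ordered $k$-tuples of distinct points of $U$ has
Euler characteristic $\chi(U)(\chi(U)-1)\cdots(\chi(U)-k+1)$. So the series
equals
\[
\sum_{k\geq0}\binom{\chi(U)}{k}(B-1)^k=B^{\chi(U)}.\qedhere
\]
\end{proof}

A subscheme of $Y$ with cycle $C$ is, in exactly one way, the disjoint union
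of a finite subscheme of $U$ and of subschemes supported on the individual
$C_i$. Disjoint union therefore defines a bijective morphism
\[
\coprod_{n_0+\dots+n_s=n}\Hilb^{n_0}U\times\prod_{i=1}^sK_{n_i}(d_iC_i)
\longrightarrow J_n(Y,C).
\]
By Lemma~\ref{lem:local}, $\nu$ pulls back to the product of the functions
$\nu$ on the factors. By (i), $N_n(Y,C)=\chi(J_n(Y,C),\nu)$. Using
Lemma~\ref{lem:points} and Proposition~\ref{prop:series}, we find
\begin{align*}
\DT(Y,C)&=B(q)^{\chi(U)}\prod_{i=1}^sA_{d_i}(q)\\
&=M(-q)^{\chi(Y)-2s}\prod_{i=1}^s(-1)^{d_i}M(-q)^2P_{d_i}(-q).
\end{align*}
We have arrived at the formula of \cite{BB}.

\begin{thm}\label{thm:main}
Let $C_1,\dots,C_s$ be pairwise disjoint super-rigid rational curves in a
smooth projective Calabi-Yau threefold $Y$, and let $C=\sum d_iC_i$ with all
$d_i\geq0$. Then
\[
\sum_nN_n(Y,C)\,q^n=M(-q)^{\chi(Y)}\prod_{i=1}^s(-1)^{d_i}P_{d_i}(-q).
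\]
In particular, $\DT(Y,0)=M(-q)^{\chi(Y)}$.
\end{thm}

\begin{cor}\label{cor:rational}
The reduced series $\DT'(Y,C)=\DT(Y,C)/\DT(Y,0)$ is the expansion of a
rational function which is unchanged by $q\mapsto1/q$.
\end{cor}
\begin{proof}
Write $v^C=\prod_iv_i^{d_i}$ and sum over all multiplicities. The theorem
gives
\begin{equation}\label{eq:exp}
\begin{split}
\sum_C\DT'(Y,C)\,v^C&=\prod_{i=1}^s\prod_{m\geq1}\big(1-(-q)^mv_i\big)^m\\
&=\exp\Bigg(\sum_{i=1}^s\sum_{k\geq1}\frac{v_i^k}{k}\cdot
\frac{-(-q)^k}{(1-(-q)^k)^2}\Bigg).
\end{split}
\end{equation}
Each coefficient is a polynomial in the functions $(-q)^k/(1-(-q)^k)^2$, and
these have the stated symmetry.
\end{proof}

\section{The GW/DT correspondence for super-rigid curves}\label{sec:gw}

For completeness we deduce the applications given in \cite{BB}, by the same
standard calculation.

A non-constant stable map from a connected curve to $\bigcup C_i$ covers a
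single $C_i$. Let $N_g^{GW}(Y,kC_i)$ be the contribution of the covers of
genus $g$ and degree $k$ to the Gromov-Witten invariants of $Y$. The reduced
series $\GW'(Y,C)$ are defined by
\begin{equation}\label{eq:gw}
\sum_C\GW'(Y,C)\,v^C=\exp\Bigg(\sum_{i=1}^s\sum_{k\geq1}\sum_{g\geq0}
N_g^{GW}(Y,kC_i)\,u^{2g-2}v_i^k\Bigg).
\end{equation}

\begin{thm}\label{thm:gwdt}
For $C$ as in Theorem~\ref{thm:main}, the substitution
$q=-e^{\sqrt{-1}\,u}$ turns $\DT'(Y,C)$ into $\GW'(Y,C)$.
\end{thm}
\begin{proof}
The multiple cover formula of Faber and Pandharipande \cite{FP} states that
\[
\sum_{g\geq0}N_g^{GW}(Y,kC_i)\,u^{2g-2}=\frac1k\Big(2\sin\frac{ku}2\Big)^{-2}.
\]
The substitution turns $-(-q)^k/(1-(-q)^k)^2$ into $(2\sin(ku/2))^{-2}$, and
hence turns \eqref{eq:exp} into \eqref{eq:gw}.
\end{proof}

\begin{cor}
Suppose that the support of each effective cycle of class $\beta$ is a
disjoint union of super-rigid rational curves. Then the GW/DT correspondence
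of \cite{MNOP} holds in class $\beta$. It also holds in degrees one and two
on every smooth quintic threefold.
\end{cor}
\begin{proof}
For the first claim, sum Corollary~\ref{cor:rational} and
Theorem~\ref{thm:gwdt} over the effective cycles of class $\beta$. There are
finitely many, since each is isolated in the Chow variety. For the second,
both theories are deformation invariant, so we may take the quintic to be
general. Its lines and smooth conics are then super-rigid, and no two of its
lines meet \cite{Kat}. So the first claim applies.
\end{proof}

\end{document}
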